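\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\mt}{\operatorname{mt}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
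\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{bfhpg}[Lemma]{}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Cluster characters and Calabi-Yau reduction]{Cluster characters depending on a rigid object: Calabi-Yau reduction is localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Caldero-Chapoton map $X$ of a $2$-Calabi-Yau category is built from a cluster tilting object. Holm and J\o rgensen replaced this object by a rigid object $R$ and obtained a map $\rho$ which is only a generalised frieze. They asked how $\rho$ is related to the cluster algebra and how it changes when $R$ is mutated.

\medskip
\noindent
We prove an extension theorem which contains both maps. Let $\sZ$ consist of the objects which have no extensions with $R$. Every map on $\sZ$ which satisfies the cluster multiplication formula and is invertible at $R$ extends uniquely to such a map on the whole category. The extension is an explicit integral over Grassmannians of submodules. No cluster tilting object is needed.

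\medskip
\noindent
We use this to answer the two questions, to compare the Caldero-Chapoton maps of cluster tilting objects which are not connected by mutations, and to construct cluster characters on some categories with no cluster tilting object.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Caldero-Chapoton map $X$ turns objects of a cluster category into elements of a cluster algebra, and turns distinguished triangles into relations between them; see \cite{CC}, \cite{CK}, \cite{Palu}. The simplest relation is the frieze relation $X(\tau c)X(c)-X(b)=1$ of an Auslander-Reiten (AR) triangle $\tau c\to b\to c$.

To define $X$ one needs a cluster tilting object. Holm and J\o rgensen showed in \cite{HJ1} and \cite{HJ2} that a rigid object $R$ suffices to define a modified map $\rho$. The price is that $\rho(\tau c)\rho(c)-\rho(b)$ is sometimes $0$ instead of $1$. In \cite[sec.\ 4]{HJ2} they asked how the algebra generated by the values of $\rho$ is related to the cluster algebra, and what mutation of $R$ does to these values.

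This paper shows that a rigid object does give rise to maps with all the multiplicative properties of $X$. The monomials in the formula for $\rho$ have to be replaced by objects of the Calabi-Yau reduction at $R$, and the possible maps can then be classified.

Let $\sC$ be an algebraic, $\Hom$-finite, $2$-Calabi-Yau triangulated category over $\BC$ with split idempotents. Write $\E(a,b)=\sC(a,\Sigma b)$. There is a perfect pairing $\langle-,-\rangle$ between $\E(a,b)$ and $\E(b,a)$, and each $\eps\in\E(a,b)$ sits in a triangle $b\to\mt(\eps)\to a\stackrel{\eps}{\to}\Sigma b$. A map $\varphi$ from objects to a commutative ring $A$ is called {\em exponential} if it is constructible and sends finite direct sums to products. We call it a {\em character} if, in addition,
\begin{equation}
\label{equ:M}
  \varphi(a)\varphi(b)=\varphi(\mt(\eps))+\int_{\{\eta\in\E(b,a)\,\mid\,\langle\eps,\eta\rangle=1\}}\varphi(\mt(\eta))
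\end{equation}
for all $a$, $b$ and $\eps\in\E(a,b)$. The integral is with respect to the Euler characteristic. Equation \eqref{equ:M} is the refined multiplication formula which Keller, Plamondon and Qin proved for $X$ in \cite{KPQ}. Every character is a frieze and a cluster character in the sense of \cite{Palu}; see Remark \ref{rmk:consequences}.

Let $R$ be a rigid object and set
\[
  Gc=\E(R,c)\;\;,\;\;\sZ=\{\,z\in\sC\mid Gz=0\,\}.
\]
The quotient $\sZ/[R]$ by the morphisms which factor through $\add R$ is the Calabi-Yau reduction of Iyama and Yoshino \cite{IY}. Let $\Gr(Gc)$ be the variety of all $\End(R)$-submodules of $Gc$. To each $M\in\Gr(Gc)$ we attach an object $c_M\in\sZ$, which is an iterated extension of $R\otimes(Gc/M)$, $c$ and $R\otimes M$. If $\varphi$ is an exponential map on $\sZ$ with $\varphi(R)$ invertible, we define
\begin{equation}
\label{equ:Phi}
  \Phi_R\varphi(c)=\frac{1}{\varphi(R)^{\dim Gc}}\int_{M\in\Gr(Gc)}\varphi(c_M).
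\end{equation}
The main result is the following.

\bigskip
{\bf Theorem A. }
{\em Let $\varphi$ be an exponential map on $\sZ$ with $\varphi(R)$ invertible.
\begin{enumerate}
\item $\Phi_R\varphi$ is the unique exponential extension of $\varphi$ to $\sC$ which satisfies Equation \eqref{equ:M} whenever $a\in\add R$.
\item $\Phi_R\varphi$ is a character on $\sC$ if and only if $\varphi$ is a character on $\sZ$.
\end{enumerate}
Hence restriction is a bijection from the characters on $\sC$ which are invertible at $R$ to the characters on $\sZ$ which are invertible at $R$.}
\bigskip

If $R$ is cluster tilting then $\sZ=\add R$, and Equation \eqref{equ:M} imposes no condition on $\sZ$. Theorem A then returns the map $X$ together with its multiplication formula. In general it is a Laurent phenomenon for rigid objects, with coefficients in the reduction. It also applies when there is no cluster tilting object; Example \ref{exa:cusp} gives characters with values in $\BZ[\frac{1+\sqrt5}{2}]$ on such categories.

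Now suppose that $R$ is a summand of a cluster tilting object $T$, and let $X=X^T$. The map $\rho=\rho_R$ of \cite{HJ2}, in its universal form, takes values in the group ring $\BZ[K]$ of an abelian group $K$. This group turns out to be the Grothendieck group of $\sZ$, and we write $x^{[z]}$ for the monomial of $z\in\sZ$. Let $\cA(\sC)$ and $\cA(\sZ)$ be the rings generated by the values of $X$ on $\sC$ and on $\sZ$. The ring $\cA(\sC)$ is a Caldero-Chapoton algebra, compare \cite{CLS}. It contains the cluster algebra when $\sC$ has a cluster structure, and equals it for cluster categories of Dynkin type.

\bigskip
{\bf Theorem B. }
{\em
\begin{enumerate}
\item We have $X=\Phi_R(X|_{\sZ})$, and $\cA(\sC)[X(R)^{-1}]=\cA(\sZ)[X(R)^{-1}]$.
\item This localisation is graded by $K$, with $X(z)$ in degree $[z]$ for $z\in\sZ$. Replacing each $X(z)$ by its degree gives $\rho$, in the sense that $\rho=\Phi_R(z\mapsto x^{[z]})$. The values of $\rho$ together with $\rho(R)^{-1}$ generate the ring $\BZ[K]$.
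\item There is a ring homomorphism $\cA(\sC)\to\BZ[K]$ which sends each $X(c)$ to $\rho(c)$ if and only if $R$ is cluster tilting.
\end{enumerate}}
\bigskip

To state the effect of mutation, write $R=R_0\oplus R_1$. Choose a triangle $R_1\to B\to R_1'$ whose first arrow is a left $\add R_0$-approximation. Then $R'=R_0\oplus R_1'$ is the mutation of $R$ in the sense of Marsh and Palu \cite{MP}. If $\E(R_0,z)=0$, let $\Omega z\to Pz\to z$ be a triangle whose second arrow is a right $\add R_0$-approximation.

\bigskip
{\bf Theorem C. }
{\em Assume that $\sC$ has a cluster tilting object.
\begin{enumerate}
\item There is a canonical isomorphism between the target rings of $\rho_{R'}$ and $\rho_R$ under which
\[
  \rho_{R'}(c)=\rho_R(R_0)^{\dim\E(R_0,c)}\int_{M\in\Gr(\E(R_0,c))}\frac{\rho_R(\Omega c_M)}{\rho_R(Pc_M)}
\]
for each $c\in\sC$. Here $c_M$ is formed with respect to $R_0$.
\item Let $T$, $T'$ be basic cluster tilting objects, not necessarily connected by mutations, with $X^T(T')\neq0$. Sending the variable of each summand $t'$ of $T'$ to $X^T(t')$ defines an isomorphism of rational function fields, and it takes $X^{T'}(c)$ to $X^T(c)$ for each $c\in\sC$.
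\end{enumerate}}
\bigskip

The condition $X^T(T')\neq0$ is automatic if the exchange matrix of $T$ has full rank. The formula in (i) cannot be replaced by a change of variables, see Example \ref{exa:octagon}.

The closest predecessor of Theorem A is combinatorial. \c{C}anak\c{c}\i\ and J\o rgensen \cite{CJ} proved that weak friezes on the pieces of a dissected polygon glue uniquely, and that friezes glue to a frieze. Theorem A is the counterpart for $2$-Calabi-Yau categories, with Equation \eqref{equ:Phi} in the role of their $T$-path formula. On the categorical side, Pescod \cite{Pescod} proved a multiplication formula for $\rho$ in which one factor is a summand of $R$ and the extension space has dimension one. J\o rgensen and Shah \cite{JS} described $K$ as a relative Grothendieck group of $\sC$. The passage from $\sC$ down to a reduction is studied in \cite{FK} and \cite{FMP}; Theorem A goes in the opposite direction.

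Our proof sorts the submodules of a middle term by the submodules they induce on the end terms, as do \cite{CK}, \cite{GLS1}, \cite{Palu2} and \cite{KPQ}. In the cluster tilting case, a pair of submodules determines two subspaces of $\E(a,b)$ and $\E(b,a)$ which are each other's annihilators. For a rigid object these become linear relations between extensions in $\sC$ and extensions in $\sZ$. We prove that the two relations are orthogonal, and that orthogonal relations transport Equation \eqref{equ:M}.

Section \ref{sec:constructible} sets up constructible maps and proves the statement about linear relations. Sections \ref{sec:extension}, \ref{sec:algebra} and \ref{sec:mutation} contain the proofs of Theorems A, B and C. Section \ref{sec:examples} gives two examples, and Section \ref{sec:questions} lists some problems which remain open.

\section{The multiplication formula is transported by orthogonal linear relations}
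\label{sec:constructible}

Here we make sense of the integrals in the introduction and prove Lemma \ref{lem:fourier}, which is the linear algebra behind Theorem A.

\begin{Setup}
\label{set:blanket}
Throughout, $A$ is a commutative ring and $\sC$ is an essentially small $\BC$-linear $\Hom$-finite triangulated category with split idempotents. We assume that $\sC$ is algebraic, so $\sC=H^0(\sD)$ for a pretriangulated dg category $\sD$ over $\BC$. This covers cluster categories and $\Hom$-finite stable categories of Frobenius categories. We may take $\sD$ to be closed under shifts and one-sided twisted complexes, see \cite{BK}.

We also assume that $\sC$ is $2$-Calabi-Yau. So there are linear forms $t_a$ on $\sC(a,\Sigma^2a)$ such that $(f,g)\mapsto t_a(gf)$ is a perfect pairing on $\sC(a,b)\times\sC(b,\Sigma^2a)$, and $t_a(gf)=t_b(\Sigma^2f\circ g)$.

We view $\E(a,b)=\sC(a,\Sigma b)=H^1\sD(a,b)$ as the morphisms of degree $1$, and omit $\Sigma$ from composites. The pairing $\langle\eps,\eta\rangle=t_a(\eta\eps)$ on $\E(a,b)\times\E(b,a)$ is perfect and natural in both variables. Connecting morphisms of triangles will only matter up to sign.
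\end{Setup}

\begin{bfhpg}[Twisted complexes and families]
A twisted complex $(x_1,\ldots,x_n)$ consists of objects $x_i$ and components $\delta_{ij}\in\sD^1(x_j,x_i)$ for $i<j$, with $d\delta+\delta^2=0$. The differential on morphisms of twisted complexes is $f\mapsto df+\delta f-(-1)^{|f|}f\delta$. A cocycle $\eps\in\sD^1(a,b)$ defines the twisted complex $\mt(\eps)=(b,a)$. Its isomorphism class depends only on the class of $\eps$ in $\E(a,b)$. It is unchanged when $\eps$ is composed with automorphisms of $a$ or $b$, in particular when $\eps$ is multiplied by a non-zero scalar.

Let $V$ be an affine variety. An element of $\mathcal{O}(V)\otimes\sD^i(x,y)$ is said to depend {\em regularly} on $v\in V$. A {\em family} $x(v)$ is a twisted complex whose terms $x_i$ are fixed and whose components depend regularly on $v$. A twisted complex whose terms are families and whose components are regular is again a family. For example, a linear choice of cocycles makes $\mt(\eps)$ a family over $\E(a,b)$.

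A map on the isomorphism classes of a full subcategory $\sY\subseteq\sC$ is {\em constructible} if, on each family with members in $\sY$, it takes finitely many values and takes each of them on a constructible set.
\end{bfhpg}

\begin{Lemma}
\label{lem:regular}
Let $x(v)$ and $y(v)$ be families over $V$ and let $i\in\BZ$. There is a finite partition of $V$ into locally closed affine subvarieties, on each of which the following hold for the complex $\sD(x(v),y(v))$.
\begin{enumerate}
\item The $i$th cohomology has a basis of cocycles depending regularly on $v$.
\item A regular cocycle of degree $i$ has regular coordinates in this basis.
\item A regular coboundary of degree $i$ has a regular primitive.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a contraction of each complex $\sD(x_j,y_k)$ onto its cohomology, which has finite dimension in each degree. The components of $x(v)$ and $y(v)$ perturb the differential of $\bigoplus\sD(x_j,y_k)$, and the perturbation strictly lowers $k-j$. So the series in the homological perturbation lemma \cite{Crainic} are finite. They give a contraction of $\sD(x(v),y(v))$ onto a complex whose terms are fixed spaces of finite dimension, and all its structure maps are polynomial in the components. This reduces the claims to matrices with regular entries. For these they hold wherever the ranks are constant and chosen minors are non-zero.
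\end{proof}

\begin{bfhpg}[Euler integrals]
For a constructible map $f:V\to A$ on a complex variety, $\int_Vf=\sum_{\lambda\in A}\chi(f^{-1}(\lambda))\lambda$. We use three standard facts, see \cite[sec.\ 4.1]{Dimca}. Integration along the fibres of a constructible map preserves constructibility and satisfies Fubini's theorem. An affine space has $\chi=1$, so pulling back along a surjection whose fibres are affine spaces preserves integrals. If a torus acts on $V$ and preserves $f$, then $\int_Vf$ equals the integral over the fixed points.
\end{bfhpg}

\begin{Definition}[Characters]
Let $\sY\subseteq\sC$ be a full additive subcategory closed under extensions. A map $\varphi$ from the isomorphism classes of $\sY$ to $A$ is {\em exponential} if it is constructible, $\varphi(0)=1$, and $\varphi(a\oplus b)=\varphi(a)\varphi(b)$. It {\em satisfies \eqref{equ:M} at $(a,b)$} if Equation \eqref{equ:M} holds for each $\eps\in\E(a,b)$. It is a {\em character} if it satisfies \eqref{equ:M} at all pairs in $\sY$.
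\end{Definition}

\begin{Remark}
\label{rmk:consequences}
For $\eps=0$ the integral in \eqref{equ:M} is over the empty set, so the equation holds for each exponential map. If $\dim\E(a,b)=1$ then \eqref{equ:M} is the exchange relation which defines cluster characters in \cite{Palu}. Integrating \eqref{equ:M} over the projective space of $\E(a,b)$ gives the formula of \cite{Palu2}.

If $\eps$ is the class of an AR triangle $\Sigma c\to b\to c$, then $\eps$ is orthogonal to the radical of $\E(\Sigma c,c)=\End(\Sigma c)$. The $\eta$ with $\langle\eps,\eta\rangle=1$ therefore form an affine space of isomorphisms, and \eqref{equ:M} reads $\varphi(c)\varphi(\Sigma c)=\varphi(b)+1$. So characters on $\sC$ are friezes.
\end{Remark}

Equation \eqref{equ:M} says that $\varphi\circ\mt$ on $\E(a,b)$ is the Fourier-Sato transform of $\varphi\circ\mt$ on $\E(b,a)$. The next lemma is a form of the compatibility of this transform with linear maps.

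\begin{Lemma}
\label{lem:fourier}
Let $V,V'$ and $U,U'$ be two dual pairs of vector spaces of finite dimension. Let $L\subseteq V\oplus U$ be a subspace and set
\[
  L'=\{\,(\eta,\xi)\in V'\oplus U'\mid\langle\eps,\eta\rangle=\langle\zeta,\xi\rangle\mbox{ for all }(\eps,\zeta)\in L\,\}.
\]
Write $L_\eps=\{\,\zeta\mid(\eps,\zeta)\in L\,\}$ and $L'_\eta=\{\,\xi\mid(\eta,\xi)\in L'\,\}$. Let $g:U\to A$ and $g':U'\to A$ be constructible and invariant under $\BC^*$. Assume that $g(0)=g'(0)$ and
\[
  g(0)=g(\zeta)+\int_{\langle\zeta,\xi\rangle=1}g'(\xi)
\]
for each $\zeta\in U$. Then for each $\eps\in V$,
\[
  g(0)=\int_{L_\eps}g+\int_{\langle\eps,\eta\rangle=1}\,\int_{L'_\eta}g'.
\]
\end{Lemma}

\begin{proof}
The last term is the integral $I$ of $g'(\xi)$ over $H=\{\,(\eta,\xi)\in L'\mid\langle\eps,\eta\rangle=1\,\}$. Note that the projection of $L'$ to $U'$ is the annihilator $L_0^{\perp}$ of the subspace $L_0\subseteq U$.

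Case (i): $L_\eps$ is empty. Then $\eps$ is not in the projection of $L$ to $V$, so there is $(\eta_0,0)\in L'$ with $\langle\eps,\eta_0\rangle=1$. Hence $H\to L_0^\perp$ is surjective with affine fibres. So $I=\int_{L_0^\perp}g'=g'(0)=g(0)$, as required.

Case (ii): $L_\eps=\zeta_0+L_0$. On $L'$ we have $\langle\eps,\eta\rangle=\langle\zeta_0,\xi\rangle$, so $I$ is the integral of $g'$ over $\{\,\xi\in L_0^\perp\mid\langle\zeta_0,\xi\rangle=1\,\}$. On the other hand, integrating the hypothesis over $L_\eps$ gives
\[
  g(0)=\int_{L_\eps}g+\int_{\xi\in U'}\chi\big(\{\,\zeta\in L_\eps\mid\langle\zeta,\xi\rangle=1\,\}\big)\,g'(\xi).
\]
The Euler characteristic is $1$ for all $\xi\notin L_0^\perp$. These $\xi$ contribute $0$ because $\BC^*$ acts on $U'\setminus L_0^\perp$ without fixed points. For $\xi\in L_0^\perp$ it is $1$ if $\langle\zeta_0,\xi\rangle=1$ and $0$ otherwise. So the last integral is $I$.
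\end{proof}

\section{Characters extend uniquely from the reduction}
\label{sec:extension}

Theorem A is the case $\sY=\sC$ of Theorem \ref{thm:A} below. The extra generality costs nothing and is used in Section \ref{sec:mutation}.

\begin{Setup}
\label{set:R}
Let $R$ be a rigid object with $\Gamma=\End(R)$. Let $\sY\subseteq\sC$ be a full subcategory which is closed under extensions and contains $\add R$. Set $Gc=\E(R,c)$ and $\sZ=\{\,z\in\sY\mid Gz=0\,\}$. Then $\sZ$ contains $\add R$ and is closed under extensions, and $\E(z,R)=0$ for $z\in\sZ$ by duality. Let $\varphi:\sZ\to A$ be exponential with $\varphi(R)$ invertible. It is then invertible on all of $\add R$.

The functor $\sC(R,-)$ identifies $\add R$ with the projective $\Gamma$-modules and $\add\Sigma^2R$ with the injective ones. For $r,s\in\add R$, Yoneda's lemma and duality show that composition gives bijections
\[
  \E(r,c)\cong\Hom_\Gamma\big(\sC(R,r),Gc\big)\;\;,\;\;\E(c,s)\cong\Hom_\Gamma\big(Gc,\sC(R,\Sigma^2s)\big).
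\]
So $\sigma\in\E(r,c)$ has an image $\im\sigma\subseteq Gc$, and $\nu\in\E(c,s)$ has a kernel $\Ker\nu\subseteq Gc$.
\end{Setup}

\begin{Definition}[Resolutions]
Let $c\in\sY$ and $M\in\Gr(Gc)$. A {\em resolution} of $(c,M)$ is a twisted complex $h=(s,c,r)$ with $r,s\in\add R$, whose components $\sigma:r\to c$ and $\nu:c\to s$ satisfy $\im\sigma=M=\Ker\nu$.

It has a subcomplex $h'=(s,c)$ and a quotient $h''=(c,r)$. There are triangles
\begin{equation}
\label{equ:four}
  s\to h'\stackrel{p}{\to}c\;\;,\;\;
  s\to h\stackrel{q}{\to}h''\;\;,\;\;
  h'\stackrel{i}{\to}h\to r\;\;,\;\;
  c\stackrel{j}{\to}h''\to r
\end{equation}
with $jp=qi$. If $\partial\in\E(h'',s)$ and $\partial'\in\E(r,h')$ are the classes of the second and third triangles, then the first and fourth have classes $\nu=\partial j$ and $\sigma=p\partial'$.
\end{Definition}

\begin{Lemma}
\label{lem:resolution}
Let $c\in\sY$ and $M\in\Gr(Gc)$.
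\begin{enumerate}
\item Any $\sigma$ and $\nu$ with $\im\sigma=M=\Ker\nu$ come from a resolution.
\item For each resolution, $Gp$ is injective with image $M$, and $h\in\sZ$.
\item The element $w(c,M)=\varphi(h)/\varphi(r\oplus s)$ depends only on the isomorphism class of the pair $(c,M)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The composite $\nu\sigma\in\sC(r,\Sigma^2s)$ is sent to $0$ by $\sC(R,-)$. It is therefore $0$, since $r\in\add R$. A null homotopy provides the third component $r\to s$.

(ii) Since $Gs=0$, the first triangle in \eqref{equ:four} identifies $Gh'$ with $\Ker\nu=M$. The third gives an exact sequence $\sC(R,r)\to Gh'\to Gh\to Gr=0$. Its first map is surjective because $p\partial'=\sigma$ has image $M$. So $Gh=0$, and $h\in\sY$ because $\sY$ is closed under extensions.

(iii) We have $h'=\mt(\nu)$ and $h=\mt(\partial')$, and by (ii) the class $\partial'$ is the unique preimage of $\sigma$ in $\E(r,h')$. So $h$ is determined up to isomorphism by the classes $\sigma$ and $\nu$. Up to automorphisms of $r$ and $s$, the class $\sigma$ is the sum of a projective cover of $M$ and a zero map from an object $r_0\in\add R$. Similarly, $\nu$ is the sum of an injective envelope of $Gc/M$ and a zero map to an object $s_0\in\add R$. Then $h$ is the direct sum of $r_0\oplus s_0$ and the resolution given by the cover and the envelope. The factor $\varphi(r_0\oplus s_0)$ cancels in $w$, and covers and envelopes are unique up to isomorphism.
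\end{proof}

\begin{Definition}[The extension]
A basis of $M$ defines a class $\sigma$ with $r=R^{\dim M}$. A basis of the annihilator $M^\perp\subseteq\E(c,R)$ defines a class $\nu$ with $s=R^{\dim Gc/M}$. Since $M$ is a submodule, $\im\sigma=M=\Ker\nu$. Let $c_M$ be the resulting resolution and set
\[
  \Phi_R\varphi(c)=\int_{M\in\Gr(Gc)}w(c,M).
\]
This is Equation \eqref{equ:Phi}.

Let $c(v)$ be a family in $\sY$. By Lemma \ref{lem:regular}, after partitioning the base the pairs $(v,M)$ form a variety. After partitioning this variety, the two bases and the null homotopy can be chosen regularly. So the objects $c(v)_M$ form finitely many families, and $w(c(v),M)$ is constructible in $(v,M)$. Hence $\Phi_R\varphi$ is well defined and constructible. It extends $\varphi$, because an object of $\sZ$ is its own resolution.
\end{Definition}

\begin{bfhpg}[A linear relation between extensions]
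Fix resolutions $h_a=(s_a,a,r_a)$ of $(a,M_a)$ and $h_b=(s_b,b,r_b)$ of $(b,M_b)$. Consider the maps
\[
  \E(h''_a,h'_b)\stackrel{\alpha_{ab}}{\longrightarrow}\E(a,b)\oplus\E(h_a,h_b)\stackrel{\beta_{ab}}{\longrightarrow}\E(h'_a,h''_b)
\]
given by
\[
  \alpha_{ab}(\omega)=(p_b\omega j_a,\;i_b\omega q_a)\;\;,\;\;
  \beta_{ab}(\eps,\zeta)=j_b\eps p_a-q_b\zeta i_a.
\]
Let $L^{ab}$ be the image of $\alpha_{ab}$.
\end{bfhpg}

\begin{Lemma}
\label{lem:orthogonal}
We have $L^{ab}=\Ker\beta_{ab}$. Consequently, $(\eta,\xi)\in L^{ba}$ if and only if $\langle\eps,\eta\rangle=\langle\zeta,\xi\rangle$ for all $(\eps,\zeta)\in L^{ab}$.
\end{Lemma}

\begin{proof}
The equation $jp=qi$ gives $\beta_{ab}\alpha_{ab}=0$. Conversely, suppose $j_b\eps p_a=q_b\zeta i_a$. We construct a preimage under $\alpha_{ab}$ using the triangles \eqref{equ:four}.

Since $\E(h_a,r_b)=0$, we can write $\zeta=i_b\zeta_1$ with $\zeta_1\in\E(h_a,h'_b)$. The element $\eps p_a-p_b\zeta_1i_a$ is annihilated by $j_b$, so it equals $p_b\partial'_bf$ for some $f:h'_a\to r_b$. Since $\E(r_a,r_b)=0$, we have $f=f_1i_a$ with $f_1:h_a\to r_b$. Replace $\zeta_1$ by $\zeta_1+\partial'_bf_1$. This preserves $\zeta=i_b\zeta_1$ and achieves
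\[
  \eps p_a=p_b\zeta_1i_a.
\]
It follows that $p_b\zeta_1$ vanishes on $s_a$. By Lemma \ref{lem:resolution}(ii), so does $\zeta_1$. Hence $\zeta_1=\omega q_a$ with $\omega\in\E(h''_a,h'_b)$.

Now $(\eps-p_b\omega j_a)p_a=0$, so $\eps-p_b\omega j_a=g\partial_aj_a$ for some $g:s_a\to b$. Since $\E(s_a,s_b)=0$, we have $g=p_bg_1$ with $g_1:s_a\to h'_b$. Replace $\omega$ by $\omega+g_1\partial_a$. This preserves $\omega q_a$ and achieves $\eps=p_b\omega j_a$. Thus $\alpha_{ab}(\omega)=(\eps,\zeta)$.

Finally, naturality of the pairing gives
\[
  \langle p_b\omega j_a,\eta\rangle-\langle i_b\omega q_a,\xi\rangle=\langle\omega,\beta_{ba}(\eta,\xi)\rangle.
\]
This vanishes for all $\omega$ if and only if $(\eta,\xi)\in\Ker\beta_{ba}$, and $\Ker\beta_{ba}=L^{ba}$ by the first part.
\end{proof}

\begin{Proposition}
\label{pro:fibre}
Let $\eps\in\E(a,b)$ have the triangle $b\stackrel{\iota}{\to}e\stackrel{\pi}{\to}a$. Let $F_\eps$ be the set of $M\in\Gr(Ge)$ whose image in $Ga$ is $M_a$ and whose preimage in $Gb$ is $M_b$. Then
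\[
  \int_{M\in F_\eps}w(e,M)=\frac{1}{\varphi(r_a\oplus r_b\oplus s_a\oplus s_b)}\int_{\zeta\in L^{ab}_\eps}\varphi(\mt(\zeta)).
\]
\end{Proposition}

\begin{proof}
Represent $\eps$ by a cocycle and take $e=(b,a)$. Let $W$ be the set of cocycles $\omega\in\sD^1(h''_a,h'_b)$ whose component $a\to b$ is this cocycle. It is empty or an affine space, possibly of infinite dimension. We compare both integrals with $W$.

The map $W\to L^{ab}_\eps$ which sends $\omega$ to the class $\zeta$ of $i_b\omega q_a$ is affine. It is surjective, because $\sD(h''_a,h'_b)\to\sD(a,b)$ is a surjective chain map, so a cocycle can be corrected by a coboundary to have the prescribed component.

Write the other components of $\omega$ as $x:r_a\to b$, $y:a\to s_b$ and $k:r_a\to s_b$. The cocycle condition is
\[
  dx+\eps\sigma_a=0\;\;,\;\;dy+\nu_b\eps=0\;\;,\;\;dk+\nu_bx+y\sigma_a=0.
\]
The first two equations say that $\tilde\sigma=(x,\sigma_a):r_a\to e$ and $\tilde\nu=(\nu_b,y):e\to s_b$ are cocycles. The third says that $-k$ is a null homotopy of $\tilde\nu\tilde\sigma$. So taking classes gives an affine map from $W$ to
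\[
  J=\{\,(\tilde\sigma,\tilde\nu)\in\E(r_a,e)\times\E(e,s_b)\mid\pi\tilde\sigma=\sigma_a,\;\tilde\nu\iota=\nu_b,\;\tilde\nu\tilde\sigma=0\,\}.
\]
It is surjective, again by correcting representatives by coboundaries. In particular, $J$ is empty or an affine space.

The object $\mt(\zeta)=(h_b,h_a)$ is a twisted complex with six terms. No component starts at $s_a$ or $s_b$, and none ends at $r_a$ or $r_b$. So it can be regrouped as $(s_b\oplus s_a,\,e,\,r_b\oplus r_a)$, with
\[
  \sigma=(\iota\sigma_b,\tilde\sigma)\;\;,\;\;\nu=(\tilde\nu,\nu_a\pi).
\]
We claim that $\im\sigma=\Ker\nu$. The inclusion $\subseteq$ holds in any such twisted complex. Let $m\in\Ker\nu$. Then $\pi m\in\Ker\nu_a=\im\sigma_a$, so after subtracting an element of $\im\tilde\sigma$ we may assume $m=\iota m'$ with $m'\in Gb$. Then $\nu_bm'=\tilde\nu m=0$, so $m'\in\im\sigma_b$. This proves the claim.

The submodule $M=\im\sigma=\Ker\nu$ depends only on $(\tilde\sigma,\tilde\nu)\in J$. Its image in $Ga$ is $\im\sigma_a=M_a$ and its preimage in $Gb$ is $\Ker\nu_b=M_b$. So we have a constructible map $J\to F_\eps$. Since $\mt(\zeta)$ is a resolution of $(e,M)$, we get
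\begin{equation}
\label{equ:pointwise}
  w(e,M)=\varphi(\mt(\zeta))/\varphi(r_a\oplus r_b\oplus s_a\oplus s_b)
\end{equation}
whenever $M$ and $\zeta$ come from the same $\omega\in W$.

The fibre of $J\to F_\eps$ over $M$ is
\[
  \{\,\tilde\sigma\mid\pi\tilde\sigma=\sigma_a,\;\im\tilde\sigma\subseteq M\,\}\times\{\,\tilde\nu\mid\tilde\nu\iota=\nu_b,\;M\subseteq\Ker\tilde\nu\,\}.
\]
Indeed, such a pair lies in $J$ and satisfies $\im\sigma\subseteq M\subseteq\Ker\nu$. The first factor is non-empty because $M\to M_a$ is surjective and $\sC(R,r_a)$ is projective. The second is non-empty because $Gb/M_b\to Ge/M$ is injective and $\sC(R,\Sigma^2s_b)$ is an injective module. Both factors are affine spaces.

Let $S$ be the image of $W$ in $J\times L^{ab}_\eps$. The maps $S\to J$, $S\to L^{ab}_\eps$ and $J\to F_\eps$ are all surjective with affine fibres. Integrating Equation \eqref{equ:pointwise} over $S$ proves the proposition.
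\end{proof}

\begin{Theorem}
\label{thm:A}
In Setup \ref{set:R}, the following hold.
\begin{enumerate}
\item $\Phi_R\varphi$ is exponential on $\sY$.
\item Let $a,b\in\sY$. Suppose that for all $M_a$ and $M_b$ there are resolutions such that $\varphi$ satisfies \eqref{equ:M} at $(h_a,h_b)$. Then $\Phi_R\varphi$ satisfies \eqref{equ:M} at $(a,b)$. This applies to all $a$ and $b$ if $\varphi$ is a character, and to all $a\in\add R$ and all $b$ in any case.
\item If $\psi$ is an exponential extension of $\varphi$ to $\sY$ which satisfies \eqref{equ:M} at $(R,c)$ for each $c\in\sY$, then $\psi=\Phi_R\varphi$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For $\eps\in\E(a,b)$, let $I(\eps;M_a,M_b)$ be the integral in Proposition \ref{pro:fibre}. Define $I'(\eta;M_a,M_b)$ in the same way for $\eta\in\E(b,a)$. These are integrals of $w$ along the fibres of constructible maps, so they are constructible in all three variables. By Fubini's theorem, their integrals over $\Gr(Ga)\times\Gr(Gb)$ are $\Phi_R\varphi(\mt(\eps))$ and $\Phi_R\varphi(\mt(\eta))$.

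(i) The set $L^{ab}_0$ is a linear subspace, and $\varphi\circ\mt$ is invariant under $\BC^*$. So Proposition \ref{pro:fibre} gives $I(0;M_a,M_b)=w(a,M_a)w(b,M_b)$. Integration gives $\Phi_R\varphi(a\oplus b)=\Phi_R\varphi(a)\,\Phi_R\varphi(b)$.

(ii) Fix $M_a$ and $M_b$. Apply Lemma \ref{lem:fourier} with $L=L^{ab}$, taking $g$ and $g'$ to be $\varphi\circ\mt$ on $\E(h_a,h_b)$ and on $\E(h_b,h_a)$. We have $L'=L^{ba}$ by Lemma \ref{lem:orthogonal}. After division by $\varphi(r_a\oplus r_b\oplus s_a\oplus s_b)$, Proposition \ref{pro:fibre} turns the conclusion into
\[
  w(a,M_a)w(b,M_b)=I(\eps;M_a,M_b)+\int_{\langle\eps,\eta\rangle=1}I'(\eta;M_a,M_b).
\]
Integrating over $(M_a,M_b)$ gives Equation \eqref{equ:M}. If $a\in\add R$ then we can take $h_a=a$. In this case $\E(h_a,h_b)=0$, so the hypothesis is automatic.

(iii) We use induction on $\dim Gc$, the case $Gc=0$ being clear. Choose $0\neq\eps\in\E(R,c)$. Then $G(\mt(\eps))\cong Gc/\im\eps$. If $\langle\eps,\eta\rangle=1$ then $G(\mt(\eta))\cong\Ker\eta$, and $\Ker\eta$ does not contain $\eps$. So all middle terms in Equation \eqref{equ:M} at $(R,c)$ have smaller $G$. This equation holds for both $\psi$ and $\Phi_R\varphi$, and $\varphi(R)$ is invertible. Hence the two maps agree at $c$.
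\end{proof}

\begin{Remark}
\label{rmk:reduction}
The category $\sZ/[R]$ has the same extension spaces as $\sZ$, and the same middle terms up to summands in $\add R$; see \cite[sec.\ 4]{IY}. So Theorem A identifies the characters of $\sC$ which are $1$ on $\add R$ with the characters of the reduction $\sZ/[R]$, constructibility being tested in $\sZ$.
\end{Remark}

\section{The modified Caldero-Chapoton map and the cluster algebra}
\label{sec:algebra}

We now deduce Theorem B. From here on $\sY=\sC$ unless stated otherwise.

\begin{bfhpg}[Syzygies]
\label{bfhpg:syzygy}
Let $z\in\sZ$ and let $\Omega z\to Pz\to z$ be a triangle with $Pz\in\add R$. The long exact sequence shows that $\Omega z\in\sZ$ if and only if $Pz\to z$ is a right $\add R$-approximation. We then call it a {\em syzygy triangle}. Such a triangle exists, and is unique up to adding the same object of $\add R$ to $\Omega z$ and $Pz$. Dually, a left approximation gives a triangle $z\to Iz\to\Omega^{-1}z$ in $\sZ$ with $Iz\in\add R$.
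\end{bfhpg}

\begin{bfhpg}[The index and the maps $X$ and $\rho$]
Let $T$ be a basic cluster tilting object with $R\in\add T$. Set $\overline{G}=\E(T,-)$ and let $K_T$ be the split Grothendieck group of $\add T$. Each $c$ sits in a triangle $t_1\to t_0\to c$ with $t_i\in\add T$, and $\ind c=[t_0]-[t_1]\in K_T$. By \cite[secs.\ 2 and 3]{Palu} there is a homomorphism $\overline\theta:\K_0(\operatorname{mod}\End T)\to K_T$ such that each triangle $b\to e\to a$ satisfies
\begin{equation}
\label{equ:index}
  \ind e=\ind a+\ind b+\overline\theta\big([\Ker(\overline{G}b\to\overline{G}e)]\big).
\end{equation}
The matrix of $\overline\theta$ is the exchange matrix of $T$. Equation \eqref{equ:index} and Lemma \ref{lem:regular} show, by induction on the number of terms of a family, that the index is constructible.

Let $N\subseteq K_T$ be generated by the elements $\overline\theta([\overline{S}_t])$, where $\overline{S}_t$ is the simple module at an indecomposable summand $t$ of $T$ outside $\add R$. Let $Q:K_T\to K=K_T/N$ be the projection. Then $Q\overline\theta$ factors through the restriction to $\Gamma$-modules and induces $\theta:\K_0(\operatorname{mod}\Gamma)\to K$. In this notation,
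\[
  X(c)=\int_{M\in\Gr(\overline{G}c)}x^{\ind c+\overline\theta[M]}\in\BZ[K_T]\;\;,\;\;
  \rho(c)=\int_{M\in\Gr(Gc)}x^{Q\ind c+\theta[M]}\in\BZ[K].
\]
When $T$ belongs to a cluster structure, $N$ is the subgroup of \cite[def.\ 2.4]{HJ2}. The maps of \cite[def.\ 2.8]{HJ2} are then obtained by composing $\rho$ with ring homomorphisms $\BZ[K]\to A$.
\end{bfhpg}

\begin{Lemma}
\label{lem:K}
Let $\K_0(\sZ)$ be generated by the objects of $\sZ$, with a relation $[e]=[a]+[b]$ for each triangle $b\to e\to a$ in $\sZ$. Then $[z]\mapsto Q\ind z$ is an isomorphism $\K_0(\sZ)\to K$.
\end{Lemma}

\begin{proof}
If $b\in\sZ$ then $\overline{G}b$ has no composition factors at summands of $R$. So the map is well defined by Equation \eqref{equ:index}.

The inclusion $\add T\subseteq\sZ$ gives a map $K_T\to\K_0(\sZ)$ which sends $\ind z$ to $[z]$ for $z\in\sZ$. We must show that it annihilates $N$. Let $t\notin\add R$. Lifting a projective presentation of $\overline{S}_t$ to $\add T$ gives an object $z$ with $\overline{G}z\cong\overline{S}_t$, and $z\in\sZ$. Equation \eqref{equ:index} for the triangle $z\to Iz\to\Omega^{-1}z$ says
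\[
  \overline\theta([\overline{S}_t])=\ind Iz-\ind z-\ind\Omega^{-1}z,
\]
and this maps to $0$. The induced map $K\to\K_0(\sZ)$ is the required inverse.
\end{proof}

We identify $K$ with $\K_0(\sZ)$, and write $\mu(z)=x^{[z]}$. This is an exponential map $\sZ\to\BZ[K]$.

\begin{Proposition}
\label{pro:rho}
We have $\rho=\Phi_R\mu$. Moreover, $X$ is a character.
\end{Proposition}

\begin{proof}
Let $h=(s,c,r)$ resolve $(c,M)$. The kernel of $Gc\to Gh''$ is $M$, and $\overline{G}s=0$. Equation \eqref{equ:index} for the fourth and second triangles in \eqref{equ:four} therefore gives
\[
  Q\ind h''=Q\ind c+Q\ind r+\theta[M]\;\;,\;\;\ind h=\ind h''+\ind s.
\]
Hence $w(c,M)=x^{Q\ind c+\theta[M]}$, which proves the first claim. For $R=T$ we have $\rho=X$ and $\sZ=\add T$. All extension spaces in $\add T$ vanish, so $\mu$ is then a character. By Theorem \ref{thm:A}, so is $X$.
\end{proof}

\begin{proof}[Proof of Theorem B]
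(i) The map $X$ is a character and $X(R)$ is a unit of $\BZ[K_T]$. So $X=\Phi_R(X|_\sZ)$ by Theorem \ref{thm:A}(iii). By Equation \eqref{equ:Phi}, the element $X(R)^{\dim Gc}X(c)$ is a finite $\BZ$-linear combination of elements $X(z)$ with $z\in\sZ$. This gives the equality of rings.

(ii) The map $Q$ grades $\BZ[K_T]$ by $K$. If $z\in\sZ$ then $\overline\theta[M]\in N$ for each submodule $M\subseteq\overline{G}z$, so $X(z)$ lies in degree $[z]$. By (i), the localisation is a graded subring. The formula for $\rho$ is Proposition \ref{pro:rho}. Finally, $\rho(z)=x^{[z]}$ for $z\in\sZ$, and a syzygy triangle gives $x^{-[z]}=\rho(\Omega z)/\rho(Pz)$. These monomials generate $\BZ[K]$.

(iii) If $R$ is cluster tilting then $\rho=X$. Otherwise choose $z\in\sZ$ outside $\add R$, for instance a summand of $T$. Its syzygy triangle does not split, so it has a class $\eps\neq0$. A homomorphism as in (iii) would make $\rho$ satisfy Equation \eqref{equ:M} for $\eps$. But $\rho$ takes the same value $m=x^{[z]+[\Omega z]}$ on all middle terms which occur. The equation would read $m=m+m$, which is false.
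\end{proof}

\section{Mutation acts by a twist}
\label{sec:mutation}

Our last task is Theorem C. Part (i) is a special case of Theorem \ref{thm:mutation}, which does not need a cluster tilting object.

\begin{Setup}
Let $R=R_0\oplus R_1$ be rigid. Let $\sZ_0$, $\sZ$ and $\sZ'$ consist of the objects with no extensions with $R_0$, $R$ and $R'$, where $R'=R_0\oplus R_1'$ is as in the introduction. In this section, syzygy triangles are taken in $\sZ_0$ with respect to $R_0$. The triangle $R_1\to B\to R_1'$ is one of them, so we may take $\Omega R'=R_1$.

Let $\psi$ be exponential on $\sZ_0$ and invertible at $R_0$. Its {\em twist} is
\[
  \psi^\dagger(z)=\psi(\Omega z)/\psi(Pz).
\]
This does not depend on the syzygy triangle, by Subsection \ref{bfhpg:syzygy}. It is exponential; for constructibility, use the approximation $R_0\otimes\sC(R_0,z)\to z$ and Lemma \ref{lem:regular}. The expression is borrowed from the formula of Geiss, Leclerc and Schr\"oer \cite{GLS2} for the twist automorphism of a unipotent cell.
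\end{Setup}

\begin{Lemma}
\label{lem:twist}
For $a,b\in\sZ_0$ there is an isomorphism $\E(a,b)\to\E(\Omega a,\Omega b)$, written $\eps\mapsto\Omega\eps$, with the following properties.
\begin{enumerate}
\item There is a syzygy triangle $\mt(\Omega\eps)\to Pa\oplus Pb\to\mt(\eps)$.
\item If $\psi$ satisfies \eqref{equ:M} at $(\Omega a,\Omega b)$, then $\psi^\dagger$ satisfies \eqref{equ:M} at $(a,b)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\delta_a\in\E(a,\Omega a)$ and $\delta_b\in\E(b,\Omega b)$ be the classes of the syzygy triangles. The maps $f\mapsto f\delta_a$ and $f\mapsto\delta_bf$ send $\sC(\Omega a,b)$ onto $\E(a,b)$ and onto $\E(\Omega a,\Omega b)$. Both kernels consist of the morphisms which factor through $\add R_0$, because $\Omega a\to Pa$ is a left and $Pb\to b$ a right approximation. So $\Omega(f\delta_a)=\delta_bf$ defines an isomorphism.

(i) If $\eps=f\delta_a$, then the homotopy pushout along $f$ gives a triangle $\Omega a\to Pa\oplus b\to\mt(\eps)$. Let $y$ be the cocone of the composite $Pa\oplus Pb\to Pa\oplus b\to\mt(\eps)$. The octahedral axiom gives a triangle $\Omega b\to y\to\Omega a$ with class $\delta_bf$. So $y\cong\mt(\Omega\eps)$, and this object lies in $\sZ_0$.

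(ii) Fix $a$. The pairings $\langle\eps,\eta\rangle$ and $\langle\Omega\eps,\Omega\eta\rangle$ are both perfect and natural in $b\in\sZ_0$. So they differ by an automorphism of the functor $\E(a,-)\cong(\sZ_0/[R_0])(\Omega a,-)$. By Yoneda's lemma, this is given by an automorphism of $\Omega a$ in $\sZ_0/[R_0]$. It lifts to an automorphism $u$ of $\Omega a$ in $\sC$, since a surjection of finite dimensional algebras is surjective on units. Thus
\[
  \langle\eps,\eta\rangle=\langle(\Omega\eps)u,\Omega\eta\rangle\;\;,\;\;\mt((\Omega\eps)u)\cong\mt(\Omega\eps).
\]
Divide Equation \eqref{equ:M} for $\psi$ and $(\Omega\eps)u$ by $\psi(Pa\oplus Pb)$. By (i), the result is Equation \eqref{equ:M} for $\psi^\dagger$ and $\eps$.
\end{proof}

The lemma shows that $R'$ is rigid, and that $z\in\sZ_0$ lies in $\sZ'$ if and only if $\Omega z\in\sZ$. So an exponential map $\varphi$ on $\sZ$ which is invertible at $R$ has a twist $\varphi^\dagger$ on $\sZ'$, given by the same formula, and $\varphi^\dagger$ is invertible at $R'$.

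\begin{Theorem}
\label{thm:mutation}
Let $\varphi$ be exponential on $\sZ$ and invertible at $R$, and let $\psi$ be the restriction of $\Phi_R\varphi$ to $\sZ_0$. Then
\[
  \Phi_{R'}(\varphi^\dagger)=\Phi_{R_0}(\psi^\dagger).
\]
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:A}(ii), the map $\psi$ satisfies \eqref{equ:M} at $(\Omega R',\Omega z)$ for each $z\in\sZ_0$. So $\psi^\dagger$ satisfies \eqref{equ:M} at $(R',z)$ by Lemma \ref{lem:twist}. It also extends $\varphi^\dagger$. Theorem \ref{thm:A}(iii), applied to $R'$ with $\sY=\sZ_0$, shows that $\psi^\dagger$ is the restriction of $\Phi_{R'}(\varphi^\dagger)$ to $\sZ_0$.

Since $R_0\in\add R'$, the map $\Phi_{R'}(\varphi^\dagger)$ satisfies \eqref{equ:M} at $(R_0,c)$ for each $c\in\sC$. Theorem \ref{thm:A}(iii), applied to $R_0$ with $\sY=\sC$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem C]
(i) Since $\sC$ has a cluster tilting object, each rigid object lies in $\add T$ for some cluster tilting object $T$; see \cite{ZZ}. So $\rho_R$ and $\rho_{R'}$ are defined, and their target rings are $\BZ[\K_0(\sZ)]$ and $\BZ[\K_0(\sZ')]$ by Lemma \ref{lem:K}.

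Lemma \ref{lem:twist}(i) shows that $[z]\mapsto[\Omega z]-[Pz]$ is a homomorphism $\K_0(\sZ')\to\K_0(\sZ)$. The dual construction $[z]\mapsto[\Omega^{-1}z]-[Iz]$ is its inverse. This isomorphism takes the map $\mu$ of $\sZ'$ to the twist of the map $\mu$ of $\sZ$. By Proposition \ref{pro:rho} and Theorem \ref{thm:mutation}, it takes $\rho_{R'}$ to $\Phi_{R_0}(\psi^\dagger)$, where $\psi=\rho_R|_{\sZ_0}$. Now use Equation \eqref{equ:Phi} and $\psi^\dagger(R_0)=\rho_R(R_0)^{-1}$.

(ii) Regard $X^T$ as a character with values in the fraction field $F_T$ of $\BZ[K_T]$. It is invertible at $T'$, so the substitution defines a homomorphism $\lambda:\BZ[K_{T'}]\to F_T$. The characters $X^T$ and $\lambda\circ X^{T'}$ agree on $\add T'$. By Theorem \ref{thm:A}(iii), they are equal.

In particular $\lambda(X^{T'}(t))=x^{[t]}$ for $t\in\add T$. So the image of $\lambda$ generates the field $F_T$, and $X^{T'}(T)\neq0$. We can therefore interchange $T$ and $T'$, which shows that $F_T$ and $F_{T'}$ have the same transcendence degree. Hence $\lambda$ is injective and extends to an isomorphism $F_{T'}\to F_T$.
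\end{proof}

If $\overline\theta$ is injective, then $x^{\ind T'}$ has coefficient $1$ in $X^T(T')$. This justifies the comment on full rank in the introduction.

\section{Examples: the octagon, and curves with cuspidal branches}
\label{sec:examples}

\begin{Example}
\label{exa:octagon}
We use the example of \cite[sec.\ 3]{HJ2}. Here $\sC$ is the cluster category of type $A_5$, whose indecomposable objects are the diagonals $ij$ of an octagon, and $R=25\oplus27$. The variables of the summands $17$, $24$, $25$, $27$, $57$ of $T$ are $u$, $v$, $x$, $y$, $z$. The category $\sZ$ is generated by the diagonals which do not cross $R$. Two applications of Equation \eqref{equ:M} give
\[
  \Phi_R\varphi(38)=\frac{\varphi(28)\varphi(35)}{\varphi(25)}+\frac{\varphi(28)\varphi(57)}{\varphi(25)\varphi(27)}+\frac{1}{\varphi(27)}.
\]
Inserting the values $X(28)=\frac{y+1}{u}$ and $X(35)=\frac{x+1}{v}$ gives
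\[
  X(38)=\frac{y(x+1)(y+1)+vz(y+1)+uvx}{uvxy}.
\]
In $\BZ[K]$ we have $x=y=1$, and the degrees of $X(28)$ and $X(35)$ are $\frac1u$ and $\frac1v$. Inserting these gives $\rho(38)=\frac{1+vz+uv}{uv}$. Both results agree with the figures in \cite{HJ2}.

Now take $R_0=27$ and $R_1=25$. The triangle $25\to27\to47$ shows that $R'=27\oplus47$. We have $\Omega(25)=36$ and $P(25)=0$, so Theorem C gives
\[
  \rho_{R'}(25)=\rho_R(36)=1+\frac{1}{vz}.
\]
Since $\rho_R(25)=1$, no ring homomorphism takes $\rho_R$ to $\rho_{R'}$.
\end{Example}

\begin{Example}
\label{exa:cusp}
Let $f=f_1\cdots f_n\in\BC[[x,y]]$ define a reduced curve whose branches are smooth or ordinary cusps, with at least one cusp. Let $\sC$ be the stable category of maximal Cohen-Macaulay modules over $\BC[[x,y]]/(f)$. It satisfies Setup \ref{set:blanket} and has no cluster tilting object, see \cite{BIKR}.

The object $R=\bigoplus_{i<n}\BC[[x,y]]/(f_1\cdots f_i)$ is rigid, and $\sZ/[R]$ is the product of the stable categories of the branches. This is proved in \cite{IW} for the Kn\"orrer equivalent threefolds. A smooth branch contributes $0$. A cusp contributes a single indecomposable object $m\cong\Sigma m$, with endomorphism ring $\BC[t]/(t^2)$.

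Let $\gamma=\frac{1+\sqrt5}{2}$, and let $\ell(z)$ be the number of indecomposable summands of $z$ in $\sZ/[R]$. We claim that $\varphi(z)=\gamma^{\ell(z)}$ is a character on $\sZ$. It is constructible because $2\ell(z)$ is the sum of the numbers $\dim\E(m,z)$. By Remark \ref{rmk:reduction} we can check Equation \eqref{equ:M} in $\sZ/[R]$.

First let $a=b=m$. The non-isomorphisms form a line $D$ in the plane $\E(m,m)$. It is the only submodule of dimension one, so $D^\perp=D$. The middle term is $0$ outside $D$, and counting dimensions in the long exact sequence shows that it is $m$ on $D\setminus\{0\}$. If $0\neq\eps\in D$, then the line $\langle\eps,\eta\rangle=1$ misses $D$. If $\eps\notin D$, then it meets $D$ in one point. In both cases Equation \eqref{equ:M} reads $\gamma^2=\gamma+1$, which is true.

In general, the Smith normal form gives $\eps=\bigoplus\eps_i$ with $\eps_i\in\E(a_i,b_i)$, where each $\eps_i$ is zero or of the kind just treated. Consider the torus whose $i$th factor scales both $a_i$ and $b_i$. It reduces the integral in \eqref{equ:M} to the classes $\eta=\bigoplus\eta_i$. Set $p_i=\varphi(a_i)\varphi(b_i)$ and $q_i=\varphi(\mt(\eps_i))$. Integrating $\varphi(\mt(\eta_i))$ along the fibres of $\langle\eps_i,-\rangle$ gives the function $q_i1_{\{0\}}+(p_i-q_i)1_{\BC}$ on $\BC$. Under additive convolution, $1_{\{0\}}$ is the unit and $1_\BC$ is idempotent. So the convolution of these functions has the value $\prod p_i-\prod q_i$ at $1$, and this is Equation \eqref{equ:M}.

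By Theorem A, the map $\Phi_R\varphi$ is a character on $\sC$ with values in $\BZ[\gamma]$. In particular, it satisfies the frieze relation at every AR triangle.
\end{Example}

\section{Questions}
\label{sec:questions}

Theorem A leaves the following problems open.

\begin{enumerate}
\item Does each category in Setup \ref{set:blanket} have a character with values in a non-zero ring? If there is a maximal rigid object $R$, then it is enough to find one on $\sZ/[R]$, which has no non-zero rigid objects.

\medskip
\item Can $X^T(T')$ be zero for two cluster tilting objects $T$ and $T'$? If not, the hypothesis in Theorem C(ii) is superfluous.

\medskip
\item A character which is invertible at a cluster tilting object $T$ is a specialisation of $X^T$. Does every character come from a ring homomorphism defined on $\cA(\sC)$?
\end{enumerate}

\end{document}
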